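\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathscr A}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Perturbation Theorem for Super
Poincar\'e Inequalities of L\'evy Type Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perturbation theorems of Chen, Wang and Wang for super Poincar\'e
inequalities of L\'evy type Dirichlet forms are derived, with their
explicit rate functions, from one local estimate. The estimate applies to
jumps of any range, and shows that the summability condition previously
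imposed on long jumps can be dropped. The accompanying Poincar\'e inequality
is proved directly, under the necessary assumption of irreducibility.
\end{abstract}

\noindent AMS subject Classification: 60J75, 47G20, 60G52.\\
\noindent Keywords: Super Poincar\'e inequality; Poincar\'e inequality;
L\'evy type Dirichlet form; perturbation.

\section{Introduction}

Super Poincar\'e inequalities describe the spectrum of a Dirichlet form and
the smoothing properties of its semigroup, see \cite{W00,Wbook}. Direct
criteria for them usually ask for regular coefficients. Rough coefficients
are reached by perturbation: one starts from a good reference measure and
multiplies it by a density $\e^V$.

For bounded $V$ this is the argument of Holley and Stroock \cite{HS}. For
diffusions, unbounded $V$ were treated by Aida and Shigekawa \cite{AS} under
gradient conditions, and by Bakry, Ledoux and Wang \cite{BLW} under growth
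conditions alone; see \cite{CCG} for recent work on weaker inequalities.
Chen, Wang and Wang \cite{CWW} carried the growth conditions over to non-local
forms, for which direct criteria can be found in \cite{CW,WW}. Their main
result has two versions, for jumps of finite range \cite[\S2.1]{CWW} and of
infinite range \cite[\S2.2]{CWW}. The proof estimates the inside and the
outside of a ball separately. For infinite range it then changes the ball
along a sequence of truncation levels, and assumes that the resulting series
of errors converges. The Poincar\'e inequality is obtained from the spectral
gap theorems of \cite{Mi,W14}.

This paper gives a shorter proof of both versions, based on the following
observation. Let $g$ be supported in a ball. When comparing the two energies
of $g$, we discard the jumps that start outside a larger ball, whose radius is
chosen \emph{so that its complement has less mass than the support of $g$}.
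The discarded energy is then bounded by a constant times
$\|g\|_\infty^2\,\mu(g\ne0)$, and a dyadic truncation turns this into an
$L^2$ term that can be absorbed. Thus no sequence of balls, no estimate on the
tails of the jump kernel and no summability condition is needed.

The other tools are known. The decomposition into annuli and the bounded
modification of $V$ in \S2.3 come from \cite{BLW,CWW}. We organize the former
by a quadratic partition of unity, as in IMS localization
\cite[\S3.1]{CFKS}. Truncation by levels is classical, see \cite{BCLS,W00},
and is also used in \cite{CWW}. No lemma from these works is assumed below.

We work in the framework of \cite{CWW}. Fix a Polish space $(E,d)$, a Borel
probability measure $\mu$ on it, and a measurable kernel $q\ge0$ on
$E\times E$ that vanishes on the diagonal and satisfies
\begin{equation}\label{lambda}
\lambda:=\sup_{x\in E}\int_E(1\wedge d(x,y)^2)\,q(x,y)\,\mu(\dd y)<\infty .
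\end{equation}
Put
\[
\Gamma(f)(x)=\int_E(f(x)-f(y))^2q(x,y)\,\mu(\dd y).
\]
The class $\A$ of bounded measurable $f$ with bounded $\Gamma(f)$ is assumed
dense in $L^2(\mu)$. Write $\rho=d(o,\cdot)$ for a fixed $o\in E$. Let $V$ be
measurable and bounded on each ball $\{\rho\le R\}$, with $\mu(\e^V)=1$, and set
\[
\mu_V=\e^V\mu,\qquad \E(f)=\mu(\Gamma(f)),\qquad
\E_V(f)=\mu_V(\Gamma(f)),\qquad f\in\A .
\]
The closures $(\E,\D(\E))$ in $L^2(\mu)$ and $(\E_V,\D(\E_V))$ in $L^2(\mu_V)$
are conservative symmetric Dirichlet forms, see \cite[\S1]{CWW}. By closure, it
is enough to prove our inequalities for $f\in\A$.

We call $\E_V$ \emph{irreducible} if the constants are the only
$f\in\D(\E_V)$ with $\E_V(f)=0$. This holds, for instance, when $q>0$ almost
everywhere, and it is necessary for the Poincar\'e inequality. The proofs of
that inequality in \cite{CWW} use irreducibility and regard it as automatic.
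It is not (Example \ref{ex-red}), so we state it as a hypothesis there.
The other results of \cite{CWW}, on a variation condition and on weak
Poincar\'e inequalities, are independent of the main theorem and are not
discussed.

\section{Perturbations of the super Poincar\'e inequality}

Throughout, we assume that
\begin{equation}\label{sp}
\mu(f^2)\le r\E(f)+\beta(r)\mu(|f|)^2,\qquad r>0,\ f\in\D(\E),
\end{equation}
for a non-increasing $\beta:(0,\infty)\to(0,\infty)$. We seek conditions for
\begin{equation}\label{spV}
\mu_V(f^2)\le r\E_V(f)+\beta_V(r)\mu_V(|f|)^2,\qquad r>0,\ f\in\D(\E_V),
\end{equation}
and for the Poincar\'e inequality, with some constant $C>0$,
\begin{equation}\label{PV}
\mu_V(f^2)\le C\E_V(f)+\mu_V(f)^2,\qquad f\in\D(\E_V).
\end{equation}
We prove \eqref{spV} for finite range in \S2.1 and for arbitrary range in
\S2.2. Inequality \eqref{PV} is treated for both cases at once in \S2.3, and
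examples are given in \S2.4.

\subsection{Jumps of finite range}

Let $\beta^{-1}(u)=\inf\{r>0:\beta(r)\le u\}$ for $u\in(0,\infty]$, with the
conventions $\inf\emptyset=\infty$ and $1/0=\infty$. For integers $n,k\ge1$ put
\begin{align*}
K_{n,k}&=\sup_{\rho\le n+2}V-\inf_{\rho\le n+k+2}V,&
J_{n,k}&=\sup_{\rho\le n+1}V-2\inf_{\rho\le n+k+2}V,\\
r_n&=\beta^{-1}\Big(\frac1{2\mu(\rho>n-1)}\Big),&
\eps_{n,k}&=\sup_{m\ge n}r_m\e^{K_{m,k}}.
\end{align*}
The quantities $K_{n,k},J_{n,k},\eps_{n,k}$ are those of \cite{CWW}. Note that
$r_n\downarrow0$, because $\beta$ is finite and $\mu(\rho>n-1)\downarrow0$.

\begin{thm}[{\cite[\S2.1]{CWW}}]\label{T1}
Suppose that $q=0$ on $\{d>k_0\}$ for some $k_0\ge1$.
\begin{itemize}
\item[$(1)$] If $\inf_{n\ge1,k\ge k_0}\eps_{n,k}=0$, then \eqref{spV} holds
with the finite rate
\begin{align*}
\beta_V(r)=\inf\Big\{(1+8\lambda r')\e^{J_{n,k}}\beta(s):\
&s>0,\ 0<r'\le r,\ n\ge1,\ k\ge k_0,\\
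&8\eps_{n,k}+s\e^{K_{n,k}}\le\frac{r'}{2+16\lambda r'}\Big\}.
\end{align*}
\item[$(2)$] If $\inf_{n\ge1,k\ge k_0}\eps_{n,k}<\infty$ and $\E_V$ is
irreducible, then \eqref{PV} holds.
\end{itemize}
\end{thm}

We first estimate a function supported in a ball or an annulus, and then add
up the estimates. Neither step requires finite range. Fix $n,k\ge1$ with
$\eps_{n,k}<\infty$ and $s>0$, and abbreviate
\begin{equation}\label{ab}
a=\max\{2\eps_{n,k},\,s\e^{K_{n,k}}\},\qquad b=\e^{J_{n,k}}\beta(s).
\end{equation}

\begin{lem}\label{L1}
Let $m\ge n$ be an integer. Let $g\in\A$ vanish on $\{\rho\ge m+1\}$ and, if
$m>n$, also on $\{\rho\le m-1\}$. Then
\[
\mu_V(g^2)\le a\E_V(g)+1_{\{m=n\}}\,b\,\mu_V(|g|)^2
+\lambda a\|g\|_\infty^2\,\mu_V(g\ne0).
\]
The last term may be omitted if $q=0$ on $\{d>k\}$.
\end{lem}

\begin{proof}
We may assume that $p:=\mu(g\ne0)>0$. Let $M$ be the least integer $\ge m$ such
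that $\mu(\rho>M)<p$, and put
\[
B=\{\rho\le M+k+2\},\qquad w=\inf_B\e^V .
\]
A point $x\notin B$ has distance greater than $k\ge1$ from $\{g\ne0\}$, so
$\Gamma(g)(x)\le\lambda\|g\|_\infty^2$ by \eqref{lambda}. Moreover,
$w\mu(B^c)\le wp\le\mu_V(g\ne0)$. Integrating $\Gamma(g)$ over $B$ and over
$B^c$, we get
\begin{equation}\label{key}
w\E(g)\le\E_V(g)+\lambda\|g\|_\infty^2\,\mu_V(g\ne0).
\end{equation}
If $q=0$ on $\{d>k\}$, then $\Gamma(g)=0$ on $B^c$ and the last term is absent.

Suppose that $M>n$. Then $p\le\mu(\rho>M-1)$: this follows from the minimality
of $M$ if $M>m$, and from the support of $g$ if $M=m$. Hence
$\beta(r)\le1/(2p)$ for all $r>r_M$. Since $\mu(|g|)^2\le p\,\mu(g^2)$,
letting $r\downarrow r_M$ in \eqref{sp} gives $\mu(g^2)\le2r_M\E(g)$. Thus
\[
\mu_V(g^2)\le\e^{K_{M,k}}w\,\mu(g^2)\le2r_M\e^{K_{M,k}}w\E(g)\le a\,w\E(g).
\]
Otherwise $M=m=n$. Then \eqref{sp} and $w\mu(|g|)\le\mu_V(|g|)$ give
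\[
\mu_V(g^2)\le\Big(\sup_{\rho\le n+1}\e^V\Big)
\big(s\E(g)+\beta(s)\mu(|g|)^2\big)\le a\,w\E(g)+b\,\mu_V(|g|)^2 .
\]
In both cases the assertion follows from \eqref{key}.
\end{proof}

\begin{lem}\label{L2}
For every $f\in\A$,
\begin{equation}\label{main}
(1-5\lambda a)\mu_V(f^2)\le2a\E_V(f)+b\,\mu_V(|f|)^2
+2\lambda a\|f\|_\infty^2\,\mu_V(f\ne0).
\end{equation}
The last term may be omitted if $q=0$ on $\{d>k\}$.
\end{lem}

\begin{proof}
Let $\psi(t)=\cos\big(\frac\pi2(|t|\wedge1)\big)$. Put
$\phi_m=\psi((\rho\vee n)-m)$ for $m\ge n$, and $\Phi=(\phi_m)_{m\ge n}$.
For $t\in[l,l+1]$ with $l\ge n$ an integer, the vector
$(\psi(t-m))_{m\ge n}$ has at most two non-zero coordinates, namely
$\cos\frac\pi2(t-l)$ and $\sin\frac\pi2(t-l)$. So it moves with speed $\pi/2$
on the non-negative part of the unit sphere of $\ell^2$, and
\[
|\Phi|=1,\qquad
|\Phi(x)-\Phi(y)|^2\le2\wedge\frac{\pi^2}4d(x,y)^2
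\le\frac52\big(1\wedge d(x,y)^2\big).
\]
From
$f(x)\Phi(x)-f(y)\Phi(y)=(f(x)-f(y))\Phi(y)+f(x)(\Phi(x)-\Phi(y))$
and \eqref{lambda} we obtain
\[
\sum_{m\ge n}\Gamma(f\phi_m)\le2\Gamma(f)+5\lambda f^2 .
\]
In particular $f\phi_m\in\A$, and Lemma \ref{L1} applies to $g=f\phi_m$.
Summing over $m$ gives \eqref{main}, because $\sum_m\phi_m^2=1$ and
$\sum_m1_{\{\phi_m\ne0\}}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
The set defining $\beta_V(r)$ is non-empty: choose $n,k$ with $\eps_{n,k}$
small, and then $s$ small. For any admissible $s,r',n,k$ we have
$a\le r'/(2+16\lambda r')$. Hence $1-5\lambda a\ge(1+8\lambda r')^{-1}$, and
\eqref{main} without its last term yields
\[
\mu_V(f^2)\le r'\E_V(f)+(1+8\lambda r')\,b\,\mu_V(|f|)^2 .
\]
Use $r'\le r$ and take the infimum.
\end{proof}

Part (2) is a special case of Theorem \ref{T2}(2) below.

\subsection{Jumps of infinite range}

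From now on nothing is assumed about the range of $q$. The growth conditions
of Theorem \ref{T1} turn out to be sufficient by themselves.

\begin{thm}\label{T2}
Let $a$ and $b$ be given by \eqref{ab}.
\begin{itemize}
\item[$(1)$] Whenever $a<\infty$ and $50\lambda a\le1$,
\begin{equation}\label{any}
\mu_V(f^2)\le12a\,\E_V(f)+6b\,\mu_V(|f|)^2,\qquad f\in\D(\E_V).
\end{equation}
Consequently, if $\inf_{n,k\ge1}\eps_{n,k}=0$, then \eqref{spV} holds with the
finite rate
\[
\beta_V(r)=\inf\Big\{6b:\ n,k\ge1,\ s>0,\
a\le\frac r{12}\wedge\frac1{50\lambda}\Big\}.
\]
\item[$(2)$] If $\inf_{n,k\ge1}\eps_{n,k}<\infty$, then there are $C_1,C_2>0$
such that
\begin{equation}\label{def}
\mu_V(f^2)\le C_1\E_V(f)+C_2\,\mu_V(|f|)^2,\qquad f\in\D(\E_V),
\end{equation}
and \eqref{PV} holds if and only if $\E_V$ is irreducible.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
As $\Gamma(|f|)\le\Gamma(f)$, we may take $0\le f\in\A$. For $i\in\mathbb Z$ let
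$f_i=(f-2^i)^+\wedge2^i\in\A$. At a point where $2^l<f\le2^{l+1}$, we have
$f_i=2^i$ for $i<l$, $f_l=f-2^l$, and $f_i=0$ for $i>l$. Therefore
\[
\sum_if_i=f,\qquad
\sum_if_i^2=\frac{4^l}3+(f-2^l)^2\ge\frac{f^2}4,\qquad
\sum_i4^i1_{\{f_i\ne0\}}\le\frac43f^2,
\]
where the middle bound is the Cauchy--Schwarz inequality. The first identity
gives $\sum_i\mu_V(f_i)^2\le\mu_V(f)^2$. Since each $f_i$ is a non-decreasing
function of $f$, it also gives $\sum_i|f_i(x)-f_i(y)|=|f(x)-f(y)|$, whence
$\sum_i\E_V(f_i)\le\E_V(f)$.

Apply \eqref{main} to $f_i$, use $\|f_i\|_\infty\le2^i$, and sum over $i$:
\[
\Big(\frac{1-5\lambda a}4-\frac{8\lambda a}3\Big)\mu_V(f^2)
\le2a\E_V(f)+b\,\mu_V(f)^2 .
\]
For $\lambda a\le\frac1{50}$ the factor on the left is at least
$\frac9{40}-\frac4{75}>\frac16$. This proves \eqref{any}. If
$\inf\eps_{n,k}=0$, then $a$ can be made arbitrarily small, and the formula for
$\beta_V$ follows.
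\end{proof}

To recover the statement in \cite[\S2.2]{CWW}, take $\delta>1$ and a sequence
$(n_i,k_i)$ with $n_i\uparrow\infty$, and put
\[
t_i=\beta^{-1}\Big(\frac14\delta^i\e^{-J_{n_i,k_i}}\Big),\qquad
c(\delta)=\Big(\frac{\sqrt\delta-1}\delta\Big)^2 .
\]

\begin{cor}\label{C}
\begin{itemize}
\item[$(1)$] Assume {\rm(A1)}:
$\eps_{n_i,k_i}+t_i\e^{K_{n_i,k_i}}\to0$. Then, for each $r>0$, all large $j$
satisfy
\begin{equation}\label{j}
8\eps_{n_j,k_j}+t_j\e^{K_{n_j,k_j}}\le
\frac1{64\lambda}\wedge\frac{c(\delta)r}{16},
\end{equation}
and for every $j$ satisfying \eqref{j},
\[
\mu_V(f^2)\le r\E_V(f)+2\delta^j\mu_V(|f|)^2,\qquad f\in\D(\E_V).
\]
\item[$(2)$] Assume {\rm(A1$'$)}: $\limsup_i(\eps_{n_i,k_i}+t_i)<\infty$. If
$\E_V$ is irreducible, then \eqref{PV} holds.
\end{itemize}
\end{cor}

\begin{proof}
That large $j$ satisfy \eqref{j} is immediate from (A1). Given \eqref{j}, take
$(n,k)=(n_j,k_j)$ and $s$ slightly larger than $t_j$. Since $c(\delta)<1$, we
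have $a\le\frac r{12}\wedge\frac1{50\lambda}$. By the definition of $t_j$, we
have $b\le\delta^j/4$. So (1) follows from \eqref{any}. Part (2) is contained in
Theorem \ref{T2}(2).
\end{proof}

The theorem in \cite[\S2.2]{CWW} makes the further assumption, called (A2),
that a certain series of long-jump errors converges. Its rate $\beta_V(r)$ is
the infimum of $2\delta^j$ over those sequences and indices for which \eqref{j}
holds from $j$ onwards and the tail of that series is small. Every such $j$ is
covered by Corollary \ref{C}, so the theorem follows with its stated rate.

\subsection{The Poincar\'e inequality}

The passage from \eqref{def} to \eqref{PV} is \cite[Corollary 1.2]{W14}. It was
proved there with higher order Cheeger inequalities, following \cite{Mi}; see
\cite{G} for ultrapower methods and earlier results on positive operators. We
give a direct argument. The idea of thresholding a random combination of
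eigenfunctions is familiar from spectral graph partitioning, see \cite{LRTV}.

\begin{lem}\label{L3}
If \eqref{def} holds and $\E_V$ is irreducible, then \eqref{PV} holds.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\mu_V)$, and let $t=\sqrt{2C_2}$. For
$f\in\D(\E_V)$ with $\|f\|=1$, the function $g=(|f|-t)^+$ satisfies
$\E_V(g)\le\E_V(f)$ and
$\mu_V(g)^2\le\mu_V(|f|>t)\|g\|^2\le\|g\|^2/(2C_2)$. So \eqref{def}, applied to
$g$, gives
\begin{equation}\label{tail}
\|(|f|-t)^+\|^2\le2C_1\E_V(f).
\end{equation}
Fix an integer $N>t^2$, and let $\theta$ be uniformly distributed on the unit
sphere of $\mathbb R^N$. Then
$c:=\mathbb E\big[((\sqrt N|\theta_1|-t)^+)^2\big]>0$.

Let $L\ge0$ be the self-adjoint operator of $\E_V$, and let $H$ be its spectral
subspace for $[0,\eta]$, where $0<\eta<c/(2C_1)$. Suppose that $H$ contains
orthonormal $e_1,\dots,e_N$. Put $f_\theta=\sum_i\theta_ie_i$ and
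$\sigma=(\sum_ie_i^2)^{1/2}$. Then $\|f_\theta\|=1$, $\E_V(f_\theta)\le\eta$ and
$\|\sigma\|=\sqrt N$. For each $x$, the random variable $f_\theta(x)$ has the
law of $\sigma(x)\theta_1$. By \eqref{tail}, Fubini's theorem and the triangle
inequality $\|(h-t)^+\|\ge\|h\|-t$ for $h\ge0$,
\[
2C_1\eta\ge\mathbb E\|(|f_\theta|-t)^+\|^2
=\mathbb E\|(\sigma|\theta_1|-t)^+\|^2\ge c,
\]
a contradiction. Hence $\dim H<N$, and $0$ is isolated in the spectrum of $L$.
By irreducibility the kernel of $L$ consists of the constants, so \eqref{PV}
holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Clearly \eqref{PV} implies irreducibility. By Lemma \ref{L3}, only \eqref{def}
remains to be proved. Fix $n,k$ with $\eps_{n,k}(V)<\infty$. It suffices to
find $W$ such that $V-W$ is bounded, $\mu(\e^W)=1$ and
$100\lambda\,\eps_{m,k}(W)<1$, with $\eps_{m,k}(W)$ finite, for some $m$.
Indeed, \eqref{any} with a small $s$ then gives \eqref{def} for $W$, and this
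passes to $V$ because $\e^{V-W}$ is bounded above and away from zero.

If $V$ is bounded, take $W=0$, for which $\eps_{m,k}(W)=r_m\to0$. Otherwise,
following \cite{BLW,CWW}, let $\chi(v)=(v\wedge R)\vee(-R)$ with $R>0$, and let
$W$ be $V-\chi(V)$ plus a normalizing constant. Write
$S=\sup_{\rho\le m+2}V$ and $I=\inf_{\rho\le m+k+2}V$. For large $m$ we have
$I\le0\le S$, since $\mu(\e^V)=1$, and $S\vee(-I)\ge R$, since $V$ is unbounded.
As $v-\chi(v)$ is continuous and non-decreasing,
\[
K_{m,k}(W)=S-I-\big(\chi(S)-\chi(I)\big)\le K_{m,k}(V)-R .
\]
Thus $\eps_{m,k}(W)\le\e^{-R}\eps_{n,k}(V)$ for large $m$, and we take $R$
large.
\end{proof}

\subsection{Examples}

In the first example, \eqref{lambda} and \eqref{sp} are the only information
used about the jump kernel.

\begin{exa}
Let \eqref{sp} hold with $\beta(r)=\e^{c(1+1/r)}$. Suppose that, for some
$\alpha>0$, some $\gamma\in(0,1]$ and all large $R$,
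\[
\mu(\rho>R)\le cR^{-\alpha},\qquad
\sup_{\rho\le R}V-\inf_{\rho\le R}V\le\gamma\log\log R+c .
\]
Take $k=1$ and $s=1/\log n$, and let $C$ denote constants independent of $n$
and $r$. For large $n$ we have $r_n\le C/\log n$,
$\e^{K_{n,1}}\le C(\log n)^\gamma$ and $J_{n,1}\le2K_{n,1}$. Hence
$a\le C(\log n)^{\gamma-1}$ and $b\le n^C$.

If $\gamma<1$, Theorem \ref{T2}(1), with $\log n$ of order
$1+r^{-1/(1-\gamma)}$, gives \eqref{spV} with
\[
\beta_V(r)=\exp\big[C(1+r^{-1/(1-\gamma)})\big].
\]
If $\gamma=1$ and $\E_V$ is irreducible, Theorem \ref{T2}(2) gives \eqref{PV}.
This covers the stable-like example of \cite[\S2.3]{CWW}, where the exponent
$1/(1-\gamma)$ is shown to be optimal.
\end{exa}

The second example shows that irreducibility does not follow from the other
hypotheses.

\begin{exa}\label{ex-red}
Let $E=\{0,1\}$ with $d(0,1)=1$ and $o=0$. Let $\mu$ be uniform, $q=0$ and
$V=0$. Then \eqref{sp} holds with $\beta\equiv2$, and $\eps_{n,k}=0$ for
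$n\ge2$. However, $f=1_{\{0\}}$ violates \eqref{PV} for every $C$.
\end{exa}

\end{document}
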